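\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbG}{\mathbb G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calA}{\mathcal A}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakk}{\mathfrak k}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakq}{\mathfrak q}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{tr}}
\newcommand{\bs}{\backslash}

\begin{document}
\title[]{A uniform spectral gap for non-congruence covers of a complex hyperbolic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

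\begin{abstract}
Let $\Delta\subset\SU(n,1)$ be a congruence lattice attached to a division algebra of large prime degree $n+1$. We show that every subgroup of $\Delta$ of index at most $2^n$, congruence or not, has first Laplace eigenvalue at least $n^2/200$, whatever the level of $\Delta$. We also obtain a uniform gap for all solvable covers of derived length at most $\log_2n-7$, with no restriction on the degree, and we show that a cover with positive first Betti number has degree larger than $n^{n/12}$. For an arbitrary cover we bound the number of small eigenvalues, and the low Betti numbers, in terms of the degree alone.
\end{abstract}
\maketitle

\section*{Introduction}
Let $G=\SU(n,1)$ with $n\geq2$, let $K$ be a maximal compact subgroup, and let $\calH=G/K$ be complex hyperbolic space. We scale the metric so that the spectrum of $\calH$ starts at $\rho^2$, where $\rho=n/2$. For a cocompact lattice $\Gamma\subset G$, let $\lambda_1(\Gamma)$ be the first positive eigenvalue of the Laplacian on $\Gamma\bs\calH$ and put $b_j(\Gamma)=\dim H^j(\Gamma,\bbC)$. A positive lower bound for $\lambda_1$ on a family of finite index subgroups is called \emph{property $(\tau)$} for that family.

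Congruence subgroups have property $(\tau)$, by the work of Selberg, Burger--Sarnak and Clozel \cite{Selberg,BS,Clozel03}. Kelmer and Silberman \cite{KS}, extending a method of Sarnak and Xue \cite{SX}, treated the family $\Gamma(\frakq)$ obtained by intersecting one \emph{fixed} arithmetic lattice $\Gamma$ with the principal congruence subgroups. They showed that the new eigenvalues obey an explicit lower bound once $\frakq$ is large in terms of $\Gamma$ and prime to a fixed ideal.

Here we take the two operations in the opposite order: we first pass to a congruence cover of arbitrary level, and then to a further cover with no congruence condition. In general this destroys the gap. If a lattice has infinite abelianization, then its cyclic covers have arbitrarily small eigenvalues, as observed by Selberg and Randol \cite{Selberg,Randol}. There are, however, lattices for which no finite index subgroup with infinite abelianization is known. We show that for the main class of such lattices the gap survives in large families of covers.

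To define this class, let $F$ be a totally real number field, $E/F$ a totally imaginary quadratic extension, and $D$ a central division algebra over $E$ of \emph{prime} degree $n+1$ with an involution of the second kind. Assume that the special unitary group $\bbG$ of $D$ is $\SU(n,1)$ at one real place of $F$ and is compact at the others. The arithmetic subgroups of $\bbG(F)$ are cocompact lattices in $G$. We say that they are of \emph{Kottwitz type}. None of the constants below depends on $F$, $E$ or $D$.

\begin{thm}\label{t:main}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$, let $\Delta\subset\SU(n,1)$ be a congruence lattice of Kottwitz type, and let $\Gamma\subset\Delta$ be any subgroup of finite index $N$.
\begin{enumerate}
\item Counted with multiplicity, $\Gamma\bs\calH$ has fewer than $N/2^n$ eigenvalues in the interval $(0,n^2/200]$. In particular,
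\[\lambda_1(\Gamma)>\frac{n^2}{200}\qquad\text{whenever } N\leq 2^n.\]
\item For $1\leq j\leq n/17$ we have $b_j(\Gamma)-b_{j-2}(\Gamma)<(2/3)^nN$. In particular, if $N\leq(3/2)^n$, then in these degrees $\Gamma$ has the Betti numbers of $\mathbb P^n(\bbC)$.
\item If $N\leq n^{n/12}$, then $b_1(\Gamma)=0$.
\end{enumerate}
\end{thm}

Our second result allows the index to be arbitrarily large.

\begin{thm}\label{t:solvable}
Let $n$ and $\Delta$ be as in Theorem \ref{t:main}, and let $\Gamma_0\subset\Delta$ have index at most $(3/2)^n$. Let $\Gamma$ be a normal subgroup of $\Gamma_0$ such that $\Gamma_0/\Gamma$ is a finite solvable group of derived length $l\leq\log_2n-7$. Then
\[\lambda_1(\Gamma)\geq 2^{-l-6}n^2\qquad\text{and}\qquad b_1(\Gamma)=0.\]
\end{thm}

\begin{cor}
For $n\geq n_0$, a congruence lattice of Kottwitz type has property $(\tau)$ with respect to the family consisting of all subgroups of index at most $2^n$ in its congruence subgroups, and all kernels of homomorphisms from its congruence subgroups to finite solvable groups of derived length at most $\log_2n-7$.
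\end{cor}

\begin{rem}\label{r:explicit}
The proofs give explicit inequalities in every dimension. Put
\[d_k=\binom{n+k-1}{k}^2-\binom{n+k-2}{k-1}^2.\]
For every $k\geq1$, a subgroup of index $N$ in a congruence lattice of Kottwitz type satisfies
\begin{equation}\label{e:explicit}
\lambda_1(\Gamma)\geq\Big(1-\frac N{d_k}\Big)\frac{n^2-1}{8}-k(k+n-1).
\end{equation}
Thus $\lambda_1(\Gamma)\geq(\frac12-o(1))\rho^2$ if $N=e^{o(n)}$, which is half of the bound predicted by the Ramanujan conjecture for $\Delta$ itself. Abelian covers of congruence covers satisfy
\begin{equation}\label{e:abelian}
\lambda_1(\Gamma)\geq\frac{(n+1)(n^2-6n+1)}{8(n+2)},
\end{equation}
so they have a uniform gap as soon as $n\geq6$.
\end{rem}

\begin{rem}
The question behind this work is whether these lattices have property $(\tau)$, or at least $b_1=0$, for \emph{all} subgroups of finite index. We fall short of that, since our bounds weaken as $N$ or $l$ grows. We also do not construct non-congruence subgroups. Serre's conjecture predicts that they exist, and our results constrain them without deciding the congruence subgroup problem.
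\end{rem}

For the congruence lattices themselves, Clozel \cite{Clozel93} proved that there is no primitive cohomology in degrees $0<j<n$, and Clozel and Bergeron--Clozel \cite{Clozel03,BC} proved that the spectrum is nearly tempered. The latter result is our only arithmetic input. The closest earlier work on more general covers that we know of is Klingler's \cite{Klingler}. He shows that congruence quotients of Kottwitz type carry no symmetric differentials of degree less than $n$, and deduces rigidity for representations of rank less than $n$. Multiplying a holomorphic one-form over the sheets of a cover, one gets from his theorem that $b_1(\Gamma)=0$ for $N<n$.

Like Sarnak and Xue, we compare an upper bound for multiplicities with a lower bound. Their lower bound comes from the group of deck transformations, which in our setting may be abelian or trivial. We replace it by $K$. To do so we work on $\Gamma\bs G$ with the \emph{horizontal Laplacian}
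\[L=-\sum_{i=1}^{2n}X_i^2,\]
where $\frakg=\frakk\oplus\frakp$ is the Cartan decomposition and $X_i$ is an orthonormal basis of $\frakp$. The operator $L$ is a scalar on each $K$-type of an irreducible unitary representation $\pi$. Let $\ell(\pi)$ be the least of these scalars, and let $\Lambda(\Gamma)$ be the infimum of $\ell(\pi)$ over the non-trivial $\pi\subset L^2(\Gamma\bs G)$. Then $\lambda_1(\Gamma)\geq\Lambda(\Gamma)$.

For a unitary representation $\sigma$ of $\Gamma$, write $L^2(\Gamma\bs G,\sigma)$ for the induced representation of $G$. Our upper bound does not involve the covolume of $\Gamma$, and this is the source of the uniformity in the level.

\begin{thm}\label{t:upper}
Let $\Gamma\subset G$ be a cocompact lattice with $\Lambda(\Gamma)>0$, and let $\sigma$ be a unitary representation of $\Gamma$ of dimension $N$. If $f_1,\ldots,f_M\in L^2(\Gamma\bs G,\sigma)$ are smooth and orthonormal, and $\langle Lf_a,f_a\rangle\leq\ell$ for all $a$, then
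\[M\Big(1-\frac{2\ell}{\Lambda(\Gamma)}\Big)\leq N.\]
\end{thm}

The principle that a bundle of rank $N$ over an expander has few almost parallel sections is not new. It appears for rough Laplacians in \cite{CM}, and for graphs in work on unique games \cite{AKKSTV,Kolla}.

The lower bound says that in high dimension a single small eigenvalue of $L$ brings exponentially many others with it.

\begin{thm}\label{t:lower}
Let $\pi$ be a non-trivial irreducible unitary representation of $G$, and let $k\geq1$.
\begin{enumerate}
\item $\pi$ has a $K$-type of dimension at least $\binom{n+k-1}{k}$ on which
\[L\leq\Big(1+\frac{2k}n\Big)\ell(\pi)+k\Big(k+\frac{n-1}2\Big).\]
\item If $\pi$ is spherical with Laplace eigenvalue $\lambda$, then it has a $K$-type of dimension $d_k$ on which $L=\lambda+k(k+n-1)$.
\end{enumerate}
\end{thm}

A holomorphic one-form produces still more, because its derivatives can be multiplied together.

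\begin{thm}\label{t:holomorphic}
Let $\Gamma\subset G$ be a cocompact lattice with $b_1(\Gamma)>0$, and let $m\geq1$. There is a space of smooth functions on $\Gamma\bs G$, of dimension at least $\big(\frac{n(n-1)}{2m}\big)^m$, on which
\[\langle Lf,f\rangle\leq m(4m+n-1)\norm f^2.\]
\end{thm}

For congruence lattices of Kottwitz type, $\Lambda(\Delta)$ is of order $n^2$. We may therefore take $k$ and $m$ proportional to $n$, and Theorems \ref{t:main} and \ref{t:solvable} follow by comparing the bounds.

\section{Background and notation}
Compact quotients $\Gamma\bs G$ carry their invariant probability measure. The Hilbert--Schmidt norm of a matrix $S$ is written $\norm S_2$, and $|S|=(S^*S)^{1/2}$.

\subsection{Lie theory}
Take $K=\mathrm S(\mathrm U(n)\times\mathrm U(1))$ and give $\frakg$ the invariant form $2\,\Tr(XY)$. This is the normalization for which $\rho=n/2$. Let $E_{ij}$ be the matrix units, and for $1\leq j\leq n$ set
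\[P_j=E_{j,n+1},\qquad Q_j=E_{n+1,j},\qquad H_j=[P_j,Q_j]=E_{jj}-E_{n+1,n+1}.\]
The elements $\frac12(P_j+Q_j)$ and $\frac i2(P_j-Q_j)$ form an orthonormal basis of $\frakp$. In a unitary representation we have $P_j^*=-Q_j$, so every smooth vector $v$ satisfies
\begin{equation}\label{e:PQ}
\langle Lv,v\rangle=\frac12\sum_{j=1}^n\big(\norm{P_jv}^2+\norm{Q_jv}^2\big),
\qquad
\langle H_jv,v\rangle=\norm{P_jv}^2-\norm{Q_jv}^2.
\end{equation}

We write highest weights of $K$ as $\mu=(\mu_1,\ldots,\mu_n;\mu_{n+1})$ with $\mu_1\geq\dots\geq\mu_n$ and $\sum_{i=1}^{n+1}\mu_i=0$. The non-negative Casimir operator of $K$ acts on the $K$-type $\mu$ by
\begin{equation}\label{e:casimir}
c(\mu)=\frac12\Big(\sum_{i=1}^{n+1}\mu_i^2+\sum_{i=1}^n(n+1-2i)\mu_i\Big).
\end{equation}

\subsection{Spectral theory}
Let $\Omega$ be the Casimir operator of $G$. On vectors of $K$-type $\mu$ we have
\begin{equation}\label{e:L}
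L=-\Omega+c(\mu).
\end{equation}
In particular $L$ is the Laplacian on $K$-invariant functions. For $\Gamma$ cocompact, $L^2(\Gamma\bs G)$ is a direct sum of irreducible representations, so it has an orthonormal basis of smooth eigenfunctions of $L$. Expanding in this basis gives the Poincar\'e inequality
\begin{equation}\label{e:poincare}
\Lambda(\Gamma)\Big(\int|u|^2-\Big|\int u\Big|^2\Big)\leq\sum_i\int|X_iu|^2
\end{equation}
for smooth $u$, and by approximation for Lipschitz $u$.

We also recall Matsushima's formula; see \cite[Chapters VI and VII]{BW}. For $1\leq j\leq n$, the primitive part of $\bigwedge^j\frakp_\bbC$ is the sum of the $j+1$ non-trivial $K$-types
\[\mu_{a,b}=(1^a,0^{n-j},(-1)^b;\,b-a),\qquad a+b=j.\]
The primitive Betti number $b_j(\Gamma)-b_{j-2}(\Gamma)$ is the total multiplicity of these types in the kernel of $\Omega$ on $L^2(\Gamma\bs G)$. By \eqref{e:casimir}, $c(\mu_{a,b})=\frac{(n+1)j}2-ab$. A $K$-type occurs at most once in an irreducible representation of $\SU(n,1)$. Hence, if $R(\Gamma,\ell)$ denotes the number of non-trivial irreducible summands $\pi$ of $L^2(\Gamma\bs G)$ with $\ell(\pi)\leq\ell$, counted with multiplicity, then
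\begin{equation}\label{e:betti}
0\leq b_j(\Gamma)-b_{j-2}(\Gamma)\leq(j+1)\,R\Big(\Gamma,\frac{(n+1)j}2\Big).
\end{equation}

\subsection{The congruence spectrum}
For $0\leq s\leq\rho$ let $\phi_s$ be the positive spherical function with Laplace eigenvalue $\rho^2-s^2$. A non-tempered irreducible unitary representation is the Langlands quotient of a principal series. We call the real part $s$ of its parameter the \emph{exponent}, normalized so that the trivial representation has exponent $\rho$.

We use the following theorem of Bergeron and Clozel \cite[Th\'eor\`eme 10.3.1]{BC}, which rests on the base change to $\GL_{n+1}$ of \cite{Clozel03}: \emph{if $\Delta$ is a congruence lattice of Kottwitz type, then every non-trivial irreducible $\pi\subset L^2(\Delta\bs G)$ is tempered or has exponent at most $\frac12$.}

\begin{prop}\label{p:congruence}
A congruence lattice of Kottwitz type satisfies $\Lambda(\Delta)\geq\frac{n^2-1}4$.
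\end{prop}
\begin{proof}
Let $\pi\subset L^2(\Delta\bs G)$ be non-trivial and irreducible, with exponent $s\leq\frac12$, where $s=0$ if $\pi$ is tempered. Let $v$ be a $K$-finite unit vector with $Lv=\ell(\pi)v$. Then
\[|\langle\pi(g)v,v\rangle|\leq C\phi_s(g)\]
for some constant $C$. For tempered $\pi$ this is \cite{CHH}, and otherwise it follows by taking absolute values in the integral over $K$ that gives a matrix coefficient of the principal series.

Let $\nu_t$ be the law at time $t$ of the left-invariant diffusion on $G$ with generator $-L$, started at the identity. The functions $\langle\pi(g)v,v\rangle$ and $\phi_s(g)$ are bounded eigenfunctions of $L$ taking the value $1$ at the identity. Therefore
\[e^{-t\ell(\pi)}=\int_G\langle\pi(g)v,v\rangle\,d\nu_t(g)\leq C\int_G\phi_s\,d\nu_t=Ce^{-t(\rho^2-s^2)}.\]
Letting $t\to\infty$ gives $\ell(\pi)\geq\rho^2-\frac14$.
\end{proof}

\section{Proof of Theorem \ref{t:upper}}
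We need an inequality of Araki and Yamagami \cite{AY}, whose short proof we include.

\begin{lem}\label{l:AY}
Complex matrices $S,T$ of the same shape satisfy $\norm{\,|S|-|T|\,}_2^2\leq2\norm{S-T}_2^2$.
\end{lem}
\begin{proof}
Let $A,B$ be Hermitian, with eigenvalues $a_i,b_j$ and orthonormal eigenvectors $u_i,v_j$. Then
\[\norm{\,|A|-|B|\,}_2^2=\sum_{i,j}(|a_i|-|b_j|)^2|\langle u_i,v_j\rangle|^2\leq\sum_{i,j}(a_i-b_j)^2|\langle u_i,v_j\rangle|^2=\norm{A-B}_2^2.\]
Apply this to $A=\left(\begin{smallmatrix}0&S\\S^*&0\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$. The matrix $|S|-|T|$ is a diagonal block of $|A|-|B|$.
\end{proof}

Regard $f_1,\ldots,f_M$ as functions $G\to\bbC^N$ with $f_a(\gamma g)=\sigma(\gamma)f_a(g)$, and let $S(g)$ be the $N\times M$ matrix with these columns. Since $\sigma$ is unitary, the $M\times M$ matrix
\[A(g)=|S(g)|\]
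is a function on $\Gamma\bs G$. By Lemma \ref{l:AY} it is Lipschitz, and $\norm{X_iA}_2^2\leq2\norm{X_iS}_2^2$ almost everywhere. Hence
\begin{equation}\label{e:energy}
\sum_i\int\norm{X_iA}_2^2\leq2\sum_a\langle Lf_a,f_a\rangle\leq2M\ell.
\end{equation}
Orthonormality says that $\int A^2$ is the identity matrix, so $\int\norm A_2^2=M$. On the other hand $A(g)$ has rank at most $N$, and this makes its mean small.

\begin{lem}\label{l:mean}
The matrix $\bar A=\int A$ satisfies $\norm{\bar A}_2^2\leq N$.
\end{lem}
\begin{proof}
Let $\Pi(g)$ be the orthogonal projection onto the image of $A(g)$. For $v,w\in\bbC^M$ with $\norm w=1$,
\[|\langle\bar Av,w\rangle|^2=\Big|\int\langle\Pi v,Aw\rangle\Big|^2\leq\int\norm{\Pi v}^2\cdot\int\norm{Aw}^2=\int\norm{\Pi v}^2.\]
Thus $\norm{\bar Av}^2\leq\int\norm{\Pi v}^2$. Summing over an orthonormal basis gives $\norm{\bar A}_2^2\leq\int\Tr\,\Pi\leq N$.
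\end{proof}

Now apply \eqref{e:poincare} to each entry of $A$ and add the results. By \eqref{e:energy} and Lemma \ref{l:mean} we get $\Lambda(\Gamma)(M-N)\leq2M\ell$, which is Theorem \ref{t:upper}.

\section{Proof of Theorem \ref{t:lower}}
Let $V$ be the space of $K$-finite vectors of $\pi$. It is an irreducible $\frakg_\bbC$-module. The elements $P_1$ and $Q_n$ commute with $E_{ij}$ for $i<j\leq n$, so they take highest weight vectors for $K$ to highest weight vectors or to zero. The following lemma is a case of Vogan's observation that $K$-types come in pencils \cite{Vogan}.

\begin{lem}\label{l:pencil}
At least one of $P_1,Q_n$ is injective on $V$. If $\pi$ is spherical, both are.
\end{lem}
\begin{proof}
The vectors killed by a power of a given nilpotent element of $\frakg_\bbC$ form a submodule. So each of $P_1,Q_n$ is either injective or locally nilpotent. Suppose that both are locally nilpotent. Then so is $Q_1$, which is $K$-conjugate to a multiple of $Q_n$. It follows that $V$ is a sum of finite dimensional modules for the span of $P_1,Q_1,H_1$. These are unitary modules for $\mathfrak{su}(1,1)$, hence trivial. Since $\frakg$ is simple, $\pi$ is trivial, a contradiction.

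Suppose that $v\neq0$ is $K$-invariant. By symmetry and \eqref{e:PQ}, the vectors $P_jv$ and $Q_jv$ all have the same norm, which is not zero because $\pi$ is non-trivial. The vector $P_1^rv$ has $H_1$-weight $2r$, so \eqref{e:PQ} gives $\norm{P_1^{r+1}v}^2\geq2r\norm{P_1^rv}^2$. Hence no power of $P_1$ kills $v$, and $P_1$ is injective. The same argument applies to $Q_n$.
\end{proof}

\begin{lem}\label{l:dimension}
If $\mu_1-\mu_n\geq k$, then the $K$-type $\mu$ has dimension at least $\binom{n+k-1}k$.
\end{lem}
\begin{proof}
For $1\leq h\leq n-1$ the intervals $[i,i+h]$ with $1\leq i\leq n-h$ cover $[1,n]$, so $\sum_i(\mu_i-\mu_{i+h})\geq k$. By Weyl's formula the dimension is
\[\prod_{h=1}^{n-1}\prod_{i=1}^{n-h}\Big(1+\frac{\mu_i-\mu_{i+h}}h\Big)\geq\prod_{h=1}^{n-1}\Big(1+\frac kh\Big)=\binom{n+k-1}k.\qedhere\]
\end{proof}

To prove (1), choose a $K$-type $\mu$ on which $L=\ell(\pi)$, with unit highest weight vector $v$. Put $w=\mu_1-\mu_n$. If $w\geq k$, this $K$-type will do. Otherwise let $r=k-w$, and let $m_j=\mu_j-\mu_{n+1}$ be the eigenvalue of $H_j$ on $v$. By \eqref{e:PQ} we have $\sum_j|m_j|\leq2\ell(\pi)$, so some $|m_j|$ is at most $2\ell(\pi)/n$. Any two of the $m_j$ differ by at most $w$. Therefore
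\[\max(m_1,-m_n)\leq w+\frac{2\ell(\pi)}n.\]
By Lemma \ref{l:pencil}, one of $P_1^rv$ and $Q_n^rv$ is non-zero. It is a highest weight vector whose weight $\mu'$ satisfies $\mu_1'-\mu_n'=k$. By \eqref{e:casimir}, the difference $c(\mu')-c(\mu)$ equals
\[r\Big(m_1+r+\frac{n-1}2\Big)\qquad\text{or}\qquad r\Big(-m_n+r+\frac{n-1}2\Big),\]
respectively. Both are at most $k\big(\frac{2\ell(\pi)}n+k+\frac{n-1}2\big)$. Part (1) now follows from \eqref{e:L} and Lemma \ref{l:dimension}.

For (2), let $v$ be a spherical vector. By Lemma \ref{l:pencil}, $P_1^kQ_n^kv$ is a non-zero highest weight vector of weight $\mu=(k,0,\ldots,0,-k;0)$, and $c(\mu)=k(k+n-1)$. This $K$-type is the space of harmonic polynomials of bidegree $(k,k)$ on $\bbC^n$, which has dimension $d_k$.

\section{Proof of Theorem \ref{t:holomorphic}}
Realize $\calH$ as the unit ball of $\bbC^n$, on which $G$ acts by projective transformations and $K$ acts through the full unitary group. By Hodge theory there is a non-zero closed holomorphic one-form on $\calH$ that is invariant under $\Gamma$. Write it as $du$. Then $u\circ\gamma-u$ is constant for each $\gamma\in\Gamma$. Expand
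\[u(gz)=u(g0)+\sum_{e\geq1}T_e(g)(z),\]
where $T_e(g)$ is a homogeneous polynomial of degree $e$ in $z$. The coefficients of $T_e$ are smooth functions on $\Gamma\bs G$. We will show that the space $W$ spanned by the products of $m$ coefficients of $T_2$ has the required properties.

\subsection{The dimension}
\begin{lem}\label{l:rank}
For some $g\in G$ the quadratic form $T_2(g)$ has rank at least $n-1$.
\end{lem}
\begin{proof}
If $T_1(g)\neq0$, the restriction of $T_2(g)$ to $\ker T_1(g)$ is, up to a scalar, the projective second fundamental form of the level set of $u$ at $g0$. If the lemma fails, this form is always degenerate. Let $U\subset\calH$ be the non-empty open set on which $du\neq0$ and the rank of this form is maximal. In $U$ the Gauss map of each level set has constant rank less than $n-1$. The fibers of such a map are open subsets of linear subspaces of positive dimension \cite[\S2]{GH}. Thus every point of $U$ lies on a complex geodesic along which $u$ is constant.

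Let $C\subset\calH$ be the complex geodesic $z_2=\dots=z_n=0$, and let $H\cong\SU(1,1)$ be the corresponding subgroup. The set
\[Z=\{\Gamma g\mid u\text{ is constant on }gC\}\]
is closed and $H$-invariant, and it is not all of $\Gamma\bs G$. Let $\Gamma g\in Z$. By Ratner's theorem \cite{Ratner}, the closure of $\Gamma gH$ is a compact orbit $\Gamma Jg$, where $J$ is a proper closed connected subgroup containing $gHg^{-1}$. The group $J$ fixes no point of the closed ball, so it preserves a proper totally geodesic submanifold \cite[\S4.4]{CG}.

Let $Y$ be the smallest totally geodesic submanifold whose boundary contains the limit set of $J$. Then $gC\subset Y\neq\calH$. The group $\Gamma\cap J$ is cocompact in $J$, so it is finitely generated and has the same limit set. Hence only countably many $Y$ arise, and they cannot cover $U$.
\end{proof}

Fix $g$ as in the lemma, and let $p$ be a homogeneous polynomial of degree $m$ on the space of quadratic forms such that $p(T_2)$ vanishes identically. We have $T_2(gk)=T_2(g)\circ k$ for $k\in K$, and $\mathrm U(n)$ is Zariski dense in $\GL_n(\bbC)$. So $p$ vanishes on the closure of the $\GL_n(\bbC)$-orbit of $T_2(g)$. This closure contains all quadratic forms in $z_1,\ldots,z_{n-1}$, a linear space of dimension $d=n(n-1)/2$. Therefore
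\[\dim W\geq\binom{d+m-1}m\geq\Big(\frac dm\Big)^m.\]

\subsection{The energy}
Let $\calA$ be the span of all products of $m$ coefficients of the polynomials $T_e$, $e\geq1$. The elements $P_j$ and $Q_j$ act on $u\circ g$ by the vector fields $\partial/\partial z_j$ and $-z_j\sum_iz_i\,\partial/\partial z_i$. So $P_j$ takes coefficients of $T_e$ to multiples of coefficients of $T_{e+1}$. Likewise $Q_j$ takes them to multiples of coefficients of $T_{e-1}$, and to zero if $e=1$. Thus $\calA$ is a $(\frakg,K)$-module. It is graded by the total degree, which is detected by the center of $K$, and each $Q_j$ lowers the degree by one.

The piece $\calA_e$ of degree $e$ is finite dimensional. It is a quotient of a sum of tensor products of the $K$-types $(e_i,0,\ldots,0;-e_i)$ with $\sum e_i=e$. Its $K$-types therefore have the form $\mu=(\nu;-e)$, where $\nu$ is a partition of $e$. These satisfy
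\begin{equation}\label{e:partition}
\frac{(n+1)e}2\leq c(\mu)\leq e^2+\frac{(n-1)e}2.
\end{equation}
The upper bound is clear from \eqref{e:casimir}. For the lower bound, note that $i\leq\nu_1+\dots+\nu_i$ whenever $\nu_i>0$, so that $2\sum_ii\nu_i\leq e^2+\sum_i\nu_i^2$.

The operator $-\Omega$ preserves each $\calA_e$ and is symmetric, so it is diagonalizable on $\calA$. Let $\lambda$ be an eigenvalue. Its eigenspace is a graded submodule. Choose a unit highest weight vector $v$, of weight $\mu=(\nu;-e)$, in the lowest degree of this submodule. Then $Q_jv=0$ for all $j$, and \eqref{e:PQ} and \eqref{e:L} give
\[\lambda+c(\mu)=\langle Lv,v\rangle=\frac12\sum_j\langle H_jv,v\rangle=\frac{(n+1)e}2.\]
By \eqref{e:partition}, $\lambda\leq0$. It follows that $L\leq e^2+\frac{(n-1)e}2$ on $\calA_e$ for every $e$. Since $W\subset\calA_{2m}$, Theorem \ref{t:holomorphic} is proved.

\section{Proofs of Theorems \ref{t:main} and \ref{t:solvable}}
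\subsection{Covers of given degree}
Let $\Gamma$ have index $N$ in a congruence lattice $\Delta$ of Kottwitz type. Then $L^2(\Gamma\bs G)\cong L^2(\Delta\bs G,\sigma)$, where $\sigma$ is the permutation representation on $\Delta/\Gamma$. By Theorem \ref{t:upper} and Proposition \ref{p:congruence}, if $\langle Lf,f\rangle\leq\ell\norm f^2$ on an $M$-dimensional space of smooth functions on $\Gamma\bs G$, then
\begin{equation}\label{e:key}
M\Big(1-\frac{8\ell}{n^2-1}\Big)\leq N.
\end{equation}
Together with Theorem \ref{t:lower}(2), this gives \eqref{e:explicit}.

From now on $n$ is large. Then \eqref{e:key} shows that
\begin{equation}\label{e:key2}
M\leq200N\qquad\text{if}\qquad\ell\leq0.1243\,n^2.
\end{equation}
For $k=\lfloor\kappa n\rfloor$ with $\kappa>0$ fixed, Stirling's formula gives
\[\binom{n+k-1}k=e^{(h(\kappa)+o(1))n},\qquad d_k=e^{(2h(\kappa)+o(1))n},\]
where $h(\kappa)=(1+\kappa)\log(1+\kappa)-\kappa\log\kappa$.

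For part (1) of Theorem \ref{t:main} take $\kappa=0.107$, so that $2h(\kappa)>0.70>\log2$. Suppose there are $R$ eigenvalues in $(0,n^2/200]$. They correspond to $R$ mutually orthogonal non-trivial spherical representations. By Theorem \ref{t:lower}(2), each contains a $K$-type of dimension $d_k$ on which
\[L\leq(0.005+0.107\cdot1.107)n^2<0.1243\,n^2.\]
Hence $R\leq200N/d_k<N/2^n$.

For part (2) take $\kappa=0.135$, so that $h(\kappa)>0.414$, while $\log\frac32<0.406$. By Theorem \ref{t:lower}(1), each non-trivial $\pi$ with $\ell(\pi)\leq n^2/33$ contains a $K$-type of dimension at least $\binom{n+k-1}k$ on which
\[L\leq\Big(\frac{1.27}{33}+0.135\cdot0.635\Big)n^2<0.1243\,n^2.\]
By \eqref{e:key2},
\begin{equation}\label{e:R}
R(\Gamma,n^2/33)\leq e^{-0.41n}N.
\end{equation}
If $j\leq n/17$, then $(n+1)j/2\leq n^2/33$. So part (2) follows from \eqref{e:betti}.

For part (3), suppose that $b_1(\Gamma)>0$ and apply Theorem \ref{t:holomorphic} with $m=\lfloor n/12\rfloor$. Then $m(4m+n-1)\leq(n^2-1)/9$, and \eqref{e:key} gives
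\[N\geq\tfrac19\big(6(n-1)\big)^{\lfloor n/12\rfloor}>n^{n/12}.\]
This completes the proof of Theorem \ref{t:main}.

\subsection{Solvable covers}
An abelian cover decomposes into characters. Theorem \ref{t:upper} can therefore be applied with $N=1$, however large the degree is.

\begin{prop}\label{p:abelian}
Let $n\geq2$, let $\Gamma\subset G$ be a cocompact lattice with $\Lambda(\Gamma)>0$, and let $\Gamma'$ be a normal subgroup with finite abelian quotient. Then
\[\Lambda(\Gamma')\geq\frac{(n-1)\Lambda(\Gamma)-n(n+1)}{2(n+2)}.\]
\end{prop}
\begin{proof}
A non-trivial irreducible $\pi\subset L^2(\Gamma'\bs G)$ occurs in $L^2(\Gamma\bs G,\chi)$ for some character $\chi$ of $\Gamma/\Gamma'$. By Theorem \ref{t:lower}(1) with $k=1$, it has a $K$-type of dimension at least $n$ on which $L\leq(1+\frac2n)\ell(\pi)+\frac{n+1}2$. Theorem \ref{t:upper} with $M=n$ and $N=1$ gives
\[\Big(1+\frac2n\Big)\ell(\pi)+\frac{n+1}2\geq\frac{n-1}{2n}\Lambda(\Gamma).\qedhere\]
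\end{proof}

Propositions \ref{p:congruence} and \ref{p:abelian} give \eqref{e:abelian}. Finally, let $\Gamma\subset\Gamma_0\subset\Delta$ be as in Theorem \ref{t:solvable}. By \eqref{e:R} we have $R(\Gamma_0,n^2/33)<1$, so $\Lambda(\Gamma_0)\geq n^2/33$. The derived series of $\Gamma_0/\Gamma$ gives a chain $\Gamma_0\supset\Gamma_1\supset\dots\supset\Gamma_l=\Gamma$ with abelian quotients. Put $\theta=\frac12(1-\frac3{n+2})$. Proposition \ref{p:abelian} gives $\Lambda(\Gamma_{i+1})\geq\theta\Lambda(\Gamma_i)-\frac n2$ as long as $\Lambda(\Gamma_i)>0$. For $i\leq l$ we have $n\geq2^{i+7}$, and hence $\theta^i\geq\frac{253}{256}\,2^{-i}$. By induction on $i$,
\[\Lambda(\Gamma_i)\geq\theta^i\frac{n^2}{33}-n\geq2^{-i}n^2\Big(\frac{253}{256\cdot33}-\frac1{128}\Big)\geq2^{-i-6}n^2.\]
In particular $\lambda_1(\Gamma)\geq\Lambda(\Gamma)\geq2^{-l-6}n^2\geq2n$. Since $2n>\frac{n+1}2$, inequality \eqref{e:betti} shows that $b_1(\Gamma)=0$. This proves Theorem \ref{t:solvable}.

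\end{document}
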